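# Mapping black hole perturbation waveforms to inspiral-merger-ringdown waveforms with an error bound uniform in the mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waveforms from point-particle black hole perturbation theory can be mapped to those of comparable-mass binaries by fitted rescalings or by neural networks. The accuracy of these maps is known from test samples, on finite ranges of mass ratio and duration. We construct a map whose error is bounded at every mass ratio $q\geq1$. The targets are quasicircular, aligned-spin, inspiral-merger-ringdown waveforms from analytic models of effective-one-body type. We prove that the difference between target and input is holomorphic in logarithmic time and $\ln q$, on a neighborhood that does not shrink at the transition to plunge. For any fixed dimensionless starting frequency, $N$ training waveforms then give worst-case amplitude and phase errors $O(e^{-cN^{1/2}})$ without spins and $O(e^{-cN^{1/4}})$ with two spins. In contrast, constant rescalings leave a nonzero phase error as $q\to\infty$. The results are analytic. We do not evaluate the constants or measure mismatches against numerical relativity.

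## I. Introduction

Searches for gravitational waves from binary black holes, and measurements of their masses and spins, depend on accurate templates. Numerical relativity (NR) is too expensive to supply them directly, so surrogate models interpolate a limited set of simulations [1,2].

Future detectors will observe binaries whose mass ratio $q=m_1/m_2$ ranges over many orders of magnitude. Above a given dimensionless frequency, the number of orbits grows in proportion to $q$. A model for all of these sources must keep its absolute phase error small while the phase itself grows without bound.

One approach starts from point-particle black hole perturbation theory (ppBHPT). References [3–5] rescale its modes as

$$h_{lm}(t)\simeq\alpha_l\,h^{\rm pp}_{lm}(\beta t),\tag{1}$$

where $\alpha_l$ and $\beta$ are fitted to NR. The time dependence and physical origin of these factors are studied in Refs. [6,7]. Zhong, Han and Sun [8] replaced the rescaling by continuous-time neural networks. Their model, BHP2NRMLSur, uses 1000 training waveforms without spins, covering the last $2000M$ before merger. Its two aligned-spin versions use 27,000 and 125,000 waveforms and reach matches with NR above 0.99 and 0.97.

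Later surrogates report smaller errors. DANSur_HM has a mean mismatch of $3\times10^{-5}$ [9], and NRHJSur3dq8 has a median of about $3\times10^{-6}$ for $q\leq8$ [10]. A surrogate of self-force and NR hybrids covers $q\leq15$ [11]. All of these figures come from validation samples. The error bound of Ref. [1] also takes measured basis and fitting errors as input. We know of no proof that a finite training set controls the error at all mass ratios.

In this paper we give such a proof for a class of effective-one-body (EOB) models. For a tolerance $\delta$ and signals of duration $TqM$, our map needs

$$N=O\!\left(\ln^4(2T/\delta)\right)\tag{2}$$

training waveforms. Its error is at most $\delta$ for every $q\geq1$ and all aligned spins in a fixed box, through inspiral, plunge and ringdown. Without spins the exponent in Eq. (2) is 2.

The main difficulty is that the limit $q\to\infty$ is singular at the innermost stable circular orbit (ISCO). The scalings there are due to Buonanno and Damour [12] and Ori and Thorne [13], and the motion obeys the first Painlevé equation [14,15]. Related slow-fast systems are analyzed in Refs. [16,17]. We also use the post-adiabatic phase [18,19], Wasow's integral equations in complex sectors [20], and co-orbital variables [2]. Piecewise Chebyshev expansions of such variables appear in Ref. [10]. Our contribution is the uniform analyticity of the merger-aligned waveform, and the convergence rates that follow from it.

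Section II defines the models and proves uniform analyticity. Section III constructs the map. Section IV bounds its error and cost and compares it with Eq. (1). Section V discusses the limitations.

## II. Methodology

### A. Binary dynamics

We set the total mass to one. Let $r$ be the separation, $\phi$ the orbital phase, and $p$ and $L$ the radial and angular momenta per unit reduced mass. The equations of motion are

$$\dot r=pK,\qquad \dot p=G-\epsilon pD,\qquad \dot L=-\epsilon F,\qquad\dot\phi=\Omega .\tag{3}$$

The five functions $K,G,D,F,\Omega$ depend on $(r,p,L)$ and on

$$\lambda=(\eta,\chi_1,\chi_2)\in\mathcal P=[0,1]\times[-\bar\chi,\bar\chi]^2 .$$

The functions $K$ and $G$ are even in $p$. For an EOB Hamiltonian $H$, one has $pK=\partial_pH$, $G=-\partial_rH$ and $\Omega=\partial_LH$.

The mass ratio plays two roles, which we keep separate. The parameter $\epsilon$ sets the strength of radiation reaction, while $\eta$ carries all other finite-mass corrections.

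- The *target* has $\epsilon=\eta=1/q$.
- The *point-particle input* has $\epsilon=1/q$ and $\eta=0$.

We call these two families *physical*. The symmetric mass ratio is $\nu=\eta/(1+\eta)^2$. In the radiation reaction and the amplitudes, an overall factor $\nu$ is written as $\epsilon(1+\eta)^{-2}$.

We keep finitely many modes and write them as

$$h_{lm}=\epsilon\,b_{lm}\,e^{-im\phi}.\tag{4}$$

Before merger, $b_{lm}=B_{lm}(r,p,L,\lambda)$. A model is *admissible* if it has the following four properties.

**(H1) Analyticity.** The functions in Eq. (3) and the $B_{lm}$ are analytic on an open set containing the orbits named in (H2) and (H3). Put $P=r^{1/2}p$ and $J=r^{-1/2}L$. The functions

$$K,\quad r^2G,\quad r^4D,\quad r^{7/2}F,\quad r^{3/2}\Omega,\quad B_{lm}$$

are holomorphic and bounded for large $r$ in a sector about the positive axis, with $(P,J,\lambda)$ in a complex neighborhood of $\{0\}\times\{1\}\times\mathcal P$. As $r\to\infty$ there, $K\to1$, $r^2G\to J^2-1$ and $r^{3/2}\Omega\to J$ uniformly. The function $r^{7/2}F$ tends uniformly to a limit that is positive on $\{0\}\times\{1\}\times\mathcal P$. Post-Newtonian (PN) logarithms are allowed.

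**(H2) Circular orbits.** The equation $G(r,0,L,\lambda)=0$ has an analytic branch $L_c(r,\lambda)$ for $r\geq r_*(\lambda)$, with $r_*$ analytic and $L_c/\sqrt r\to1$ uniformly. On this branch $K$, $F$, $\Omega$ and $g=\partial_LG$ are positive. For $r>r_*$ we have $L_c'>0$, and at $r_*$ we have $L_c'=0<L_c''$.

**(H3) Plunge.** There is an analytic end radius $0<r_e(\lambda)<r_*(\lambda)$. For $\epsilon=0$, the orbit that leaves the ISCO inward reaches $r_e$ with $p<0<K$ throughout. For physical parameters, the quasicircular orbit reaches $r_e$, with $\dot r<0$ at its first arrival. We set $t=\phi=0$ at this arrival.

**(H4) Ringdown.** For $t>0$ we set $\phi=0$, and $b_{lm}$ is a finite sum $\sum_kc_ke^{-i\omega_kt}$. The $c_k$ and $\omega_k$ are analytic in $(p(0),L(0),\epsilon,\lambda)$ near the closure of the physical values, with ${\rm Im}\,\omega_k<0$.

The quasicircular orbit is the one that arrives from infinite separation with no epicyclic oscillation. It is defined precisely in Step 1 below. Section III A verifies the orbital hypotheses for an explicit model.

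Subscripts $c$ and $*$ denote values on the circular branch and at the ISCO. With $x=r-r_*$, define the adiabatic slow time $S$ and phase $\Phi$ by

$$S(x)=\int_0^x\frac{L_c'}{F_c}\,dx,\qquad \Phi(S(x),\lambda)=-\int_0^x\Omega_c\frac{L_c'}{F_c}\,dx .\tag{5}$$

### B. Uniform analyticity

The positive constants $a,c,C$ depend only on the model and may change from line to line. We write $f\asymp f'$ when $c\leq|f/f'|\leq C$.

**Proposition 1.** *Let $(\epsilon_0,\lambda_0)$ be physical, let $t_0$ be real, and put $s_0=\epsilon_0|t_0|$. Then $b_{lm}$ and $\phi$ extend holomorphically to*

$$|t-t_0|<a(1+|t_0|),\qquad|\epsilon-\epsilon_0|<a\epsilon_0,\qquad|\lambda-\lambda_0|<a,\tag{6}$$

*where the two sides of $t=0$ are continued separately. The extension agrees with the waveform at all physical points of this polydisc on the chosen side. It satisfies*

$$|b_{lm}|\leq C,\qquad|\epsilon\phi|\leq C(1+s_0).\tag{7}$$

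*For $t_0\leq0$ and complex $\lambda$ as in Eq. (6),*

$$|\epsilon_0\phi(t_0,\epsilon_0,\lambda)-\Phi(s_0,\lambda)|\leq C\epsilon_0^{4/5}(1+s_0).\tag{8}$$

We will use the implicit function theorem in the following standard form, which follows from Cauchy's estimate and Rouché's theorem. Suppose that $f(\zeta,\pi)$ is holomorphic and bounded by $C$ on a polydisc of radius $a$, with $|\partial_\zeta f|\geq c$ at the center. Then $\zeta$ is a holomorphic function of $f$ and the parameters $\pi$, on a polydisc whose radius depends only on $a,c,C$.

*Proof.* We describe each stage of the orbit in its own variable and convert to time at the end.

**Step 1: inspiral.** Put $\rho=1+x$, and let $\kappa=(K_cgL_c')^{1/2}$ be the epicyclic frequency. For $x$ in a narrow sector about the positive axis and $\lambda$ near $\mathcal P$,

$$\begin{gathered}K_c\asymp1,\qquad L_c'\asymp x\rho^{-3/2},\qquad g\asymp\rho^{-5/2},\\ F_c\asymp\rho^{-7/2},\qquad\Omega_c\asymp\rho^{-3/2},\qquad\kappa\asymp x^{1/2}\rho^{-2}.\end{gathered}\tag{9}$$

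These relations follow from (H2) for small $x$, from (H1) and Cauchy's estimate for large $x$, and from compactness in between. Define

$$Z(x)=\int_0^x\frac{\kappa L_c'}{F_c}\,dx,\qquad z=Z/\epsilon .$$

After narrowing the sector, Eq. (9) gives

$$Z\asymp x^{5/2},\qquad S\asymp x^2\rho^2\asymp Z/\kappa .\tag{10}$$

The same power $5/2$ holds at the ISCO and at infinity, so one estimate will cover the whole inspiral.

For real data, $d\ln Z/d\ln x$ is positive and bounded above and below. By Cauchy's estimate, its real part stays positive in a narrower sector. Hence $Z$ is one-to-one there, and its image contains a sector by the implicit function theorem. The same holds for $S$.

Thus $\Phi$ is holomorphic on a convex sector, where $\partial_s\Phi=-\Omega_c$ is bounded and $|\Phi|\leq C|s|$. We fix $\theta<\pi/4$ so small that $|\arg Z|<2\theta$ defines $x$ and places $S(x)$ in that sector.

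Now substitute

$$p=p_a(1+u),\quad L=L_c+L_av,\qquad p_a=-\frac{\epsilon F_c}{K_cL_c'},\quad L_a=\frac{\epsilon F_c}{\kappa}.$$

Since $dr/dz=L_a/L_c'$ and $p_a^2=gL_a^2/(K_cL_c')$, Eq. (3) becomes exactly

$$\begin{aligned}\frac{du}{dz}&=\frac{K_c\,G}{K\,gL_a(1+u)}+\frac{\epsilon DK_c}{\kappa K}-(1+u)\frac{d\ln p_a}{dz},\\ \frac{dv}{dz}&=\frac{FK_c}{F_cK(1+u)}-1-v\frac{d\ln L_a}{dz}.\end{aligned}\tag{11}$$

Take $|u|,|v|\leq1/2$ and $|z|$ large. Equations (9) and (10) give

$$r^{1/2}p_a\asymp z^{-1}(x/\rho)^{3/2},\qquad r^{-1/2}L_a\asymp z^{-1}(x/\rho)^2,\qquad\epsilon D/\kappa=O(1/z).$$

It follows that $K/K_c$, $F/F_c$ and $\Omega/\Omega_c$ all equal $1+O(1/z)$. Because $G$ is even in $p$,

$$r^2G=r^2gL_av+O\big(|rp_a^2|+|L_a^2/r|\big).$$

Dividing by $r^2gL_a\asymp r^{-1/2}L_a$ gives $G/(gL_a)=v+O(1/z)$. The logarithmic derivatives in Eq. (11) are $O(1/z)$ by Cauchy's estimate. For $W_\pm=u\pm iv$ we therefore obtain

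$$\frac{dW_\pm}{dz}=\mp iW_\pm+f_\pm(z,W),$$

with $|f|\leq C(|W|^2+|z|^{-1})$ and, for small $W$, $|\partial_Wf|\leq C(|W|+|z|^{-1})$.

For $|\arg\epsilon|<\theta$ and $z$ in the sector $|\arg(z-z_1/2)|\leq\theta$, consider

$$W_\pm(z)=-\int_z^{z+\infty e^{\pm i\theta}}e^{\pm i(z'-z)}f_\pm(z',W(z'))\,dz'.\tag{12}$$

Each ray stays in the sector and has $|z'|\geq|z|$. The kernel has modulus $e^{-|z'-z|\sin\theta}$. In the norm $\|W\|=\sup|zW|$, the right side is at most $C(1+\|W\|^2/z_1)$. On any fixed ball its Lipschitz constant is $O(1/z_1)$.

For a large fixed $z_1$, independent of $\epsilon$, Eq. (12) is therefore a contraction. Its solution satisfies Eq. (11), is $O(1/z)$, and is holomorphic in $(z,\epsilon,\lambda)$.

This solution defines the quasicircular orbit. Any solution that is $O(1/z)$ in a sector obeys Eq. (12) on a subsector, so the definition does not depend on $\theta$ or $z_1$. By uniqueness, the orbit is real for real parameters.

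Along this orbit,

$$\frac{dt}{dz}=-\frac{1+O(1/z)}{\kappa},\qquad\frac{d\phi}{dz}=-\frac{\Omega_c}{\kappa}\,[1+O(1/z)],\qquad\frac{dS}{dz}=\frac\epsilon\kappa .\tag{13}$$

Let $t_1$ and $\phi_1$ be the values at $z_1$. Integrate from $z_1$ to a real $z_0\geq z_1$, and then to any $z$ with $|z-z_0|<az_0$. On this path $\int|dz|/|z\kappa|=O(|\epsilon|^{-1/5}+|x|^{3/2})$, and at its start $S\asymp\epsilon^{4/5}$. Hence

$$\begin{aligned}\epsilon(t_1-t)&=S(x)+O(\epsilon^{4/5}\rho^{3/2}),\\ \epsilon(\phi-\phi_1)&=\Phi(S(x),\lambda)+O(\epsilon^{4/5}\rho^{3/2}).\end{aligned}\tag{14}$$

**Step 2: transition.** In Steps 2 and 3 we assume $\epsilon_0\leq\epsilon_1$, where $\epsilon_1$ is a small constant chosen below. Put $\mu=\epsilon^{1/5}$ and

$$r=r_*+\mu^2X,\quad p=\mu^3Y,\quad L=L_*+\mu^4U,\quad\tau=\mu(t-t_1).$$

By Step 1, the values of $(X,Y,U)$ at $\tau=0$ are bounded and holomorphic in $(\ln\epsilon,\lambda)$. The equations of motion become

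$$\begin{aligned}dX/d\tau&=K_*Y+O(\mu^2),\\ dY/d\tau&=g_*\big(U-\tfrac12L_*''X^2\big)+O(\mu^2),\\ dU/d\tau&=-F_*+O(\mu^2),\end{aligned}\tag{15}$$

and their right sides are holomorphic at $\mu=0$.

At $\mu=0$ this is the first Painlevé equation, whose solutions are meromorphic with only double poles [21]. Every real solution meets a pole at some $\tau>0$. Otherwise $U$ would fall below $-1$, giving $d^2X/d\tau^2\leq-c(1+X^2)$. Then $X\to-\infty$, and integration gives $(dX/d\tau)^2\geq c|X|^3$ at late times. This forces divergence in finite time, a contradiction.

At the pole $\tau_p$, Eq. (15) gives

$$X\simeq-\frac{12}{K_*g_*L_*''(\tau-\tau_p)^2},\qquad\frac{Y^2}{|X|^3}\to w_*=\frac{g_*L_*''}{3K_*},$$

while $U$ stays finite. Given any $\gamma>0$, the solution therefore reaches a point $X=-\xi$ at which

$$Y<0,\qquad|Y^2/\xi^3-w_*|<\gamma,\qquad|U|<\gamma\xi^2,\qquad\xi^{-5/2}<\gamma .\tag{16}$$

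We fix $\gamma$ in Step 3. The crossing of $X=-\xi$ is transverse and occurs at a finite $\tau$. It persists, together with Eq. (16), for nearby complex initial data and $\lambda$, and for small $\mu$.

The real initial data and $\lambda$ lie in a compact set, which we cover by finitely many such neighborhoods. By Cauchy's estimate, the initial data vary by $O(a)$ over the polydisc (6). We may thus choose $\epsilon_1$ and $a$ uniformly. The solution is then bounded and holomorphic for $\tau$ in a fixed neighborhood of the real interval that leads to the crossing.

Put $y=r_*-r$ and $y_2=\epsilon_0^{2/5}\xi$. The orbit reaches $y=y_2$ at a value $\tau_2(\epsilon,\lambda)$ that is bounded and holomorphic.

**Step 3: plunge.** For $w=p^2$ and $j=L-L_*$, Eq. (3) reads

$$\frac{dw}{dy}=-\frac{2(G-\epsilon pD)}K,\qquad\frac{dj}{dy}=\frac{\epsilon F}{pK},\qquad p=-\sqrt w .\tag{17}$$

By evenness, $G/K$ is analytic in $w$. The solution $w_0$ with $\epsilon=j=0$ and $w_0(0)=0$ is therefore analytic, and $w_0=w_*y^3[1+O(y)]$. By (H3), $w_0\asymp y^3$ up to $y_e=r_*-r_e$.

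Let $w_1=w-w_0$. After decreasing $\epsilon_1$ and $a$, Eq. (16) gives

$$|w_1(y_2)|\leq2\gamma y_2^3,\qquad|j(y_2)|\leq2\gamma y_2^2,\qquad|\epsilon|\leq2\gamma y_2^{5/2}.$$

Integrate from $y_2$ to a real $y_0\in[y_2,y_e(\lambda_0)]$, and then to any $y$ with $|y-y_0|<ay_0$. Fix a small constant $c_0$. As long as $|w_1|\leq c_0|y|^3$ and $|j|\leq c_0$, we have

$$\left|\frac{dj}{dy}\right|\leq C|\epsilon||y|^{-3/2},\qquad\left|\frac{dw_1}{dy}\right|\leq C\big(|w_1|+|j|+|\epsilon||y|^{3/2}\big).$$

Here $c_0$ and $C$ do not depend on $\gamma$. The first inequality gives $|j|\leq C\gamma y_2^2$. Gronwall's inequality then gives

$$|w_1|\leq C\gamma\big(y_2^3+y_2^2|y|+y_2^{5/2}|y|^{5/2}\big)\leq C\gamma|y|^3 .$$

We fix $\gamma$ so small that these bounds are strictly better than the two assumed ones. The assumed bounds then hold along the whole path, and the solution is holomorphic up to $y_e$. The time and phase are

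$$t=-\int_y^{y_e}\frac{dy}{K\sqrt w},\qquad\phi=-\int_y^{y_e}\frac{\Omega\,dy}{K\sqrt w},$$

and both are $O(y^{-1/2})$. Evaluating them at $y_2$ and going back through Step 2, we find that $t_1$ and $\phi_1$ are holomorphic, with

$$t_1,\ \phi_1=O(\epsilon^{-1/5}).\tag{18}$$

**Step 4: moderate mass ratios.** The physical parameters with $\epsilon_0\in[\epsilon_1,1]$ form a compact set. By (H3), each orbit runs from $z_1$ to $r_e$ in finite time and arrives transversely. Analytic dependence on the data and a finite cover make this segment bounded and holomorphic on uniform neighborhoods. Equation (18) holds again, and the claims of the proposition follow for $t_1\leq t_0\leq0$.

**Step 5: conversion to time.** In the three stages, use the following variable $\zeta$ and time scale $R$.

| Stage | $\zeta$ | $R$ |
|---|---|---|
| Inspiral | $z/z_0$ | $S(x_0)/\epsilon_0$ |
| Transition | $\tau$ | $\epsilon_0^{-1/5}$ |
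| Plunge | $y/y_0$ | $y_0^{-1/2}$ |

In each case the orbit is holomorphic on a $\zeta$ disc of fixed radius. Also $R\geq c$, $t=O(R)$ on the disc, and $|\partial_\zeta t|\geq cR$ at its center. For the inspiral, these statements follow from Eqs. (10), (13), (14) and (18), since $x_0^2\geq c\epsilon_0^{4/5}$.

The implicit function theorem, applied to $t/R$, gives $\zeta$ as a holomorphic function for $|t-t_0|<aR$. Since $1+|t_0|\leq CR$, this covers a polydisc of the form (6). At physical parameters the construction returns the real orbit and its first arrival at $r_e$.

All states stay where $B_{lm}$ is bounded. In the transition and the plunge, both $\epsilon\phi$ and $s_0$ are $O(\epsilon^{4/5})$, which gives Eqs. (7) and (8).

In the inspiral, Eq. (13) on the real orbit gives $S(x_0)\leq C(1+s_0)$, and hence $|\rho|^{3/2}\leq C(1+s_0)$. Equations (7) and (8) now follow from Eqs. (14) and (18) and the bound on $\partial_s\Phi$.

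Finally, $p(0)$ and $L(0)$ are bounded and holomorphic in $(\ln\epsilon,\lambda)$. For $t_0\geq0$, (H4) gives ${\rm Im}(\omega_kt)\leq-ct_0+Ca(1+t_0)$, which is bounded above when $a$ is small. This covers the ringdown. ∎

## III. Implementation

### A. Waveform data

We first give an explicit model that satisfies the orbital hypotheses. Take $\bar\chi=0.8$. Let $E(r,p,L)$ be the Hamiltonian of equatorial Kerr geodesics with spin $\chi=(\chi_1+\eta\chi_2)/(1+\eta)$, and set

$$H=\frac{\sqrt{1+2\nu(E-1)}-1}{\nu},\qquad F=\frac{f(r,\lambda)\,\Omega}{r^2},\qquad D=0,\qquad r_e=2.05 .$$

Here $f$ is any positive function for which $F$ obeys (H1). The choice $f=32/[5(1+\eta)^2]$ gives the leading quadrupole flux, and PN factors may be included.

The Hamiltonian is analytic in $(r^{-1/2},P,J,\lambda)$ and has the Newtonian limit in (H1). Since $dH/dE>0$, its conservative orbits are reparametrized Kerr geodesics. Property (H2) follows from the standard circular orbits [22]. In particular, $g$ has the sign of $-d\Omega_{\rm Kerr}/dr+L_c'\,\partial_L^2E$, which is positive.

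With $\tilde L=L-\chi E$, the squared proper radial velocity is

$$V=E^2-1+\frac2r-\frac{\tilde L^2+2\chi E\tilde L+\chi^2}{r^2}+\frac{2\tilde L^2}{r^3}.$$

For the plunge from the ISCO, $V=(1-E_*^2)(r_*/r-1)^3>0$. This is the first part of (H3).

For the second part, note that $\dot H=-\epsilon f\Omega^2/r^2\leq0$ and that $E<1$ in the far past. The region $r\geq r_e$ lies outside the ergosphere. There $E\geq\sqrt{1-2/r}$, and $E$ grows with $|p|$ and $|L|$ when these are large. An orbit that never reached $r_e$ would thus remain in a compact set.

By LaSalle's invariance principle, its limit set would contain a geodesic with $\Omega\equiv0$, that is, with $(r-2)L+2\chi E\equiv0$. If $L\neq0$, this geodesic is static, which is impossible. If $L=0$, it is a bound radial Schwarzschild geodesic, which falls below $r_e$. So the orbit reaches $r_e$.

To see that the arrival is transverse, regard $-r^2\partial_rV/2$ as a quadratic in $\tilde L$. At $r_e$ its leading coefficient is positive. For $|E|\leq1$ its discriminant is at most $4(r_e^2-3r_e+3\chi^2)/r_e^3<0$. A turning point at $r_e$ would therefore be a strict maximum of $r$, which cannot occur at a first arrival. Any amplitudes and ringdown obeying (H1) and (H4) complete the model.

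We now return to a general admissible model. The training data are the residuals

$$\Delta\phi=\phi-\phi^{\rm pp},\qquad\Delta b_{lm}=b_{lm}-b_{lm}^{\rm pp},$$

where target and input have the same $t$, $q$ and spins. Define

$$\sigma=\ln(1+|t|),\qquad s=|t|/q,\qquad\psi(s,\chi_1,\chi_2)=\partial_\eta\Phi\big|_{\eta=0}.$$

The function $\psi$ is the finite-mass part of the first post-adiabatic phase.

**Proposition 2.** *On each side of $t=0$, the residuals are holomorphic in $(\sigma,\ln q,\chi_1,\chi_2)$ on a polydisc of fixed radius about every physical point. They are bounded there by $C(1+s)$, with $s$ evaluated at the center. At physical points,*

$$|\Delta b_{lm}|\leq C/q,\qquad|\Delta\phi-\psi|\leq C(1+s)\,q^{-4/5},\tag{19}$$

*where the second bound applies for $t\leq0$.*

*Proof.* A small fixed polydisc in these variables lies inside the one in Eq. (6). If $\epsilon_0\geq a/4$, all claims follow from Eq. (7) and the Cauchy estimate $|\psi|\leq Cs$.

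If $\epsilon_0<a/4$, the polydisc about the input also contains the target. Regard $f(\eta)=\epsilon\phi$ as a function on $|\eta|<a$. By Eq. (7) and Cauchy's estimate,

$$\Delta\phi=\frac{f(\epsilon)-f(0)}{\epsilon}=f'(0)+O\big(\epsilon(1+s)\big),\qquad|f'(0)|\leq C(1+s).$$

For real $t$ and $\epsilon$, Cauchy's estimate applied to Eq. (8) gives $|f'(0)-\psi|\leq C(1+s)\epsilon^{4/5}$. The bound on $\Delta b_{lm}$ follows in the same way from $|b_{lm}|\leq C$. ∎

Each phase is of order $q$, but their difference stays bounded on a complex neighborhood. This is the advantage of starting from a point-particle waveform.

### B. Map structure

Fix a duration parameter $T\geq1$, a cutoff mass ratio $Q\geq2$ and a degree $n$. On each side of $t=0$, cover the region $1\leq q\leq Q$, $|t|\leq Tq$ by a product grid of cells in $(\sigma,\ln q,\chi_1,\chi_2)$. The cell sides are small constants that depend only on the model.

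On each cell, interpolate the residuals at $n+1$ Chebyshev points in each variable. Call the interpolants $\widehat{\Delta\phi}$ and $\widehat{\Delta b}_{lm}$. For $q>Q$, we reuse the data at $Q$ at the same slow time:

$$\widehat{\Delta\phi}(t,q)=\widehat{\Delta\phi}(tQ/q,Q),\qquad\widehat{\Delta b}_{lm}=0.\tag{20}$$

The mapped waveform is

$$\hat h_{lm}=q^{-1}\hat b_{lm}e^{-im\hat\phi},\qquad\hat b_{lm}=b^{\rm pp}_{lm}+\widehat{\Delta b}_{lm},\qquad\hat\phi=\phi^{\rm pp}+\widehat{\Delta\phi}.\tag{21}$$

Training is linear in the data and involves no optimization.

We use two facts about Chebyshev interpolation [23, Theorems 8.2 and 15.2]. If a function is holomorphic and bounded by $A$ inside the Bernstein ellipse of parameter 2, the interpolation error is at most $4A\,2^{-n}$. In the supremum norm, the interpolation operator has norm at most

$$\ell_n=1+\frac2\pi\ln(n+1).$$

We choose the cells so small that these ellipses lie in the polydiscs of Proposition 2. Every cell has $s\leq CT$, so $A\leq CT$. If $I_k$ denotes interpolation in the $k$th variable, then

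$$1-I_1I_2I_3I_4=\sum_{k=1}^4I_1\cdots I_{k-1}(1-I_k).$$

The error on each cell is therefore at most $CT\ell_n^32^{-n}$.

For $q>Q$, Eq. (19) shows that $\Delta\phi(t,q)$ and $\Delta\phi(tQ/q,Q)$ are both within $CTQ^{-4/5}$ of the same value of $\psi$. For $t>0$ they both vanish. The omitted amplitude residual is at most $C/Q$. Hence, for all $q\geq1$ and $|t|\leq Tq$,

$$|\hat\phi-\phi|,\ |\hat b_{lm}-b_{lm}|\ \leq\ CT\left(\ell_n^3\,2^{-n}+Q^{-4/5}\right).\tag{22}$$

## IV. Mapping models

Let $0<\delta<1/2$ and $\Lambda=\ln(2T/\delta)$. By Eqs. (9), (10) and (13), $\Omega\asymp s^{-3/8}$ at large $s$. The window $|t|\leq Tq$ therefore contains the entire inspiral above an orbital frequency $\Omega_0<1$ once $T\geq C\Omega_0^{-8/3}$. The same $T$ serves for every $q$.

### A. Nonspinning model

**Theorem 1.** *For an admissible nonspinning model, the map (21) can be trained on at most $C\Lambda^2$ pairs of input and target waveforms so that*

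$$|\hat\phi-\phi|\leq\delta,\qquad|\hat b_{lm}-b_{lm}|\leq\delta\tag{23}$$

*for every $q\in[1,\infty)$ and all $|t|\leq Tq$.*

*Proof.* Take $Q=(CT/\delta)^{5/4}$ and $n=\lceil C\Lambda\rceil$, with $C$ large enough that Eq. (22) is at most $\delta$. There are $O(\ln Q)=O(\Lambda)$ cells in $\ln q$, each with $n+1$ nodes. One pair of waveforms supplies all the time nodes at a given $q$. ∎

To convert this into a mismatch, use the flat inner product $\langle h_1|h_2\rangle={\rm Re}\int h_1^*h_2\,dt$ on the window, summed over modes. Let $\mathcal O$ be the normalized overlap. Suppose that $B_{22}$ has no zeros.

The states visited during $-q\leq t\leq0$ lie in a fixed compact set, so $\|h\|^2\geq c/q$. Equations (7) and (23) give $|\hat h_{lm}-h_{lm}|\leq C\delta/q$, so $\|\hat h-h\|^2\leq CT\delta^2/q$. When $\|\hat h-h\|<\|h\|$, the sine of the angle between the waveforms is at most the ratio of these norms. It follows that

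$$1-\mathcal O\leq CT\delta^2\tag{24}$$

at every mass ratio. Maximizing over time and phase shifts can only lower the mismatch.

### B. Aligned-spinning model

**Theorem 2.** *For an admissible aligned-spin model, at most $C\Lambda^4$ training pairs give Eq. (23) for every $q\in[1,\infty)$, all $|\chi_1|,|\chi_2|\leq\bar\chi$ and all $|t|\leq Tq$.*

*Proof.* Choose $Q$ and $n$ as in Theorem 1. There are $O(\Lambda)$ cells in $(\ln q,\chi_1,\chi_2)$, each with $(n+1)^3$ nodes. ∎

Equivalently, $N$ training pairs give a worst-case error of at most $CTe^{-cN^{1/4}}$. Equation (24) holds unchanged. The input here carries the spin of the primary, an extension proposed as future work in Ref. [8].

The aligned-spin models of Ref. [8] use a nonspinning input instead. For that choice, Eqs. (8) and (19) give

$$\Delta\phi=q\,[\Phi(s,0,\chi_1,\chi_2)-\Phi(s,0,0,0)]+O\big(q^{1/5}(1+s)\big).$$

For $\chi_1\neq0$ the bracket is nonzero at small $s>0$, because the Kerr ISCO frequency depends on the spin. This residual grows linearly with $q$, so no bounded phase correction can cover all mass ratios.

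The residual is still holomorphic, with the bound $Cq(1+s)$. On a finite range $q\leq q_{\max}$, we take $Q=\max(2,q_{\max})$. The same proof then gives Eq. (23) from

$$N\leq C\ln(2q_{\max})\,\ln^3(2Tq_{\max}/\delta)\tag{25}$$

training pairs. This count also holds for a direct surrogate with no input waveform.

The map can be trained on data that an admissible model describes only approximately, such as NR targets and Teukolsky inputs.

**Corollary.** *Suppose that, in $\phi$ and $b_{lm}$, the actual inputs and targets differ from those of an admissible model by at most $e$. Suppose that this holds on the training cells and at the point of evaluation. Then the map trained on the actual data reproduces the actual target with error at most $\delta+2(1+\ell_n^4)e$.*

*Proof.* The two sets of residuals differ by at most $2e$. Their interpolants differ by at most $2\ell_n^4e$. Adding these terms to Eq. (23) gives the result. ∎

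The amplification factor is $O(\ln^4(2+\Lambda))$. The comparison model enters the construction only through the choice of cell size, $n$ and $Q$.

### C. Generation efficiency

There are $O(\Lambda)$ cells in each of $\sigma$ and $\ln q$, and a bounded number in each spin. To generate a waveform, we first evaluate the parameter dependence on each time cell. This leaves a polynomial of degree $n$ to evaluate at each time sample. Table I lists the resulting counts.

**Table I.** Size and cost of the maps, excluding the generation of the input.

| Model | Training pairs | Coefficients | Setup per waveform | Per time sample |
|---|---|---|---|---|
| Nonspinning | $O(\Lambda^2)$ | $O(\Lambda^4)$ | $O(\Lambda^3)$ | $O(\Lambda)$ |
| Aligned-spinning | $O(\Lambda^4)$ | $O(\Lambda^6)$ | $O(\Lambda^5)$ | $O(\Lambda)$ |

None of these counts depends on $q$. The starting frequency enters only through its logarithm. The time samples can also be evaluated independently, whereas a recurrent network must step through all earlier samples.

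### D. Comparison with constant rescalings

We now show that Eq. (1) cannot have the convergence property of Theorem 1. Consider an admissible nonspinning model with the correct 1PN phasing [24]. Precisely, with $k=(1+\eta)^{-2}$ and $c_1=3715/8064$, assume that

$$\Phi=-\frac1k\left[\left(\frac{ks}5\right)^{5/8}+\left(c_1+\frac{55\nu}{96}\right)\left(\frac{ks}5\right)^{3/8}\right]+O(s^{1/4})\tag{26}$$

as $s\to\infty$ in a sector, uniformly for complex $\eta$ near zero.

**Theorem 3.** *For every interval $I=[s_a,s_b]$ with $0<s_a<s_b$, there is a constant $d_I>0$ with the following property. For any $\beta(q)\to1$, any time shift $t_c(q)=o(q)$ and any phase shift $\phi_c(q)$,*

$$\liminf_{q\to\infty}\ \sup_{-t/q\in I}\big|\phi(t)-\phi^{\rm pp}(\beta t+t_c)-\phi_c\big|\geq d_I .$$

*Proof.* Write $\Phi'=\partial_s\Phi$ at $\eta=0$, and put $\Theta=s/5$. Cauchy's estimate allows us to differentiate Eq. (26), which gives

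$$\begin{aligned}\psi&=-\tfrac34\Theta^{5/8}-\left(\tfrac54c_1+\tfrac{55}{96}\right)\Theta^{3/8}+O(s^{1/4}),\\ s\Phi'&=-\tfrac58\Theta^{5/8}-\tfrac38c_1\Theta^{3/8}+O(s^{1/4}).\end{aligned}$$

Therefore

$$\psi-\tfrac65\,s\Phi'=-\tfrac{949}{1008}\,\Theta^{3/8}+O(s^{1/4}).\tag{27}$$

Since $\Phi'$ is nonzero and tends to zero, the four functions $\psi$, $s\Phi'$, $\Phi'$ and $1$ are linearly independent on $(0,\infty)$. They are analytic, so they are also independent on $I$. By equivalence of norms in finite dimensions, there is a $d_I>0$ such that

$$\sup_I|\psi-As\Phi'+t_c\Phi'-\phi_c|\geq d_I\,(1+|A|+|t_c|)\tag{28}$$

for all real $A$, $t_c$ and $\phi_c$.

By Step 1 and Eq. (18), $\dot\phi^{\rm pp}=-\Phi'(s)+o(1)$ uniformly near $I$. With $A=q(\beta-1)$, this gives

$$\phi^{\rm pp}(\beta t+t_c)-\phi^{\rm pp}(t)=(As-t_c)\,[\Phi'(s)+o(1)].$$

By Eq. (19), the phase error is then $\psi-As\Phi'+t_c\Phi'-\phi_c+o(1+|A|+|t_c|)$. Equation (28) completes the proof. ∎

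The theorem covers polynomials $\beta=1+O(1/q)$ of any degree. The value $\beta=1+6/(5q)$ in Eq. (27) matches the chirp masses to first order. The remaining 1PN term cannot be removed by further calibration.

## V. Discussion

We have constructed a map from point-particle waveforms to finite-mass inspiral-merger-ringdown waveforms and proved that it converges uniformly in the mass ratio. One finite training set controls the error for all $q\geq1$, over a frequency band that contains arbitrarily many orbits. The size of this set grows as a power of the logarithm of the inverse tolerance. The networks of Ref. [8] come with no such bound, and Theorem 3 excludes one for the constant rescalings of Refs. [3–5].

The improvement lies in the range of validity and the guarantee. We have not shown a smaller mismatch against NR, or a shorter running time, than Refs. [8–11] on their own domains. Our constants come partly from compactness arguments, so the number of waveforms needed at a practical tolerance remains to be measured. The training set also reaches $Q\propto(T/\delta)^{5/4}$, where EOB or self-force targets would have to replace NR.

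The theorems concern models that satisfy (H1)–(H4). They apply to solutions of the Einstein and Teukolsky equations only through the corollary, whose discrepancy $e$ we have not bounded. The same holds for codes with residual eccentricity or nonanalytic features, such as the switch reported in the ringdown attachment of SEOBNRv5HM [25].

The natural next steps are to implement Eq. (21) and to extend the analysis to precessing and eccentric binaries. Those systems have additional phases and resonances, which Proposition 1 does not cover.
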